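\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sech}{sech}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\tO}{\widetilde O}

\begin{document}
\begin{frontmatter}

\title{Existence and the sharp stability threshold of nonlinearity managed dissipative solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dissipative solitons of the complex cubic-quintic Ginzburg-Landau (GL) equation under strong nonlinearity management have been known from formal averaging and simulations. We prove that they exist in the full equation, and we find when averaging predicts their stability correctly. The answer is a critical spectral filtering $\beta_c$, determined by a Hill equation. Above $\beta_c$, every stable pulse of the averaged equation gives an exact, asymptotically stable, periodic soliton. Below $\beta_c$, the managed solitons are unstable for all sufficiently rapid modulations. Stable solitons are constructed near the Schr\"odinger limit, and for management of arbitrary strength. Multi-tone management makes $\beta_c$ arbitrarily small without changing the averaged equation.
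\end{abstract}

\begin{keyword}
Complex Ginzburg-Landau equation, dissipative solitons, nonlinearity management, averaging, parametric resonance.
\end{keyword}
\end{frontmatter}

\section{Introduction}

The complex Ginzburg-Landau (GL) equation is a standard model for pulses in mode-locked lasers~\cite{DissSol}. Its localized solutions may be stationary, pulsating or exploding~\cite{AST}, so it is useful to have a way of selecting a regular regime. One candidate is nonlinearity management (NM), a periodic variation of the Kerr coefficient along the cavity~\cite{Ilday}.

Strong and rapid NM is usually treated by removing the fast nonlinear phase and averaging. This method was developed for the nonlinear Schr\"odinger (NLS) equation in Refs.~\cite{PKFZ,ZP} and extended to periodic losses in Ref.~\cite{Beheshti}. Abdullaev, Tadjimuratov and Abdumalikov~\cite{ATA} applied it to the cubic-quintic GL equation. From a Gaussian variational approximation and simulations they concluded that NM dissipative solitons exist and that NM can suppress explosions. To our knowledge, neither the averaging nor the existence of these solitons has been proved.

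Averaging theorems for parabolic equations with a rapidly oscillating principal part were obtained by Levenshtam~\cite{Lev}. The present problem leads to a system for which parabolicity at each instant turns out to be insufficient. The obstacle is parametric resonance, which is well known for plane waves under NM~\cite{ADBS,SLV,Centurion}. The resonant wavelengths shrink as the modulation becomes faster, and the averaged equation does not see them.

In this work we show that this resonance is the only obstacle, and we locate it exactly. We define a critical value $\beta_c(P)$ of the spectral filtering $\beta$, where $P$ is the peak intensity, and prove the following.
\begin{itemize}
\item If $\beta>\beta_c(P)$, a stable pulse of the averaged equation gives an exact, asymptotically stable soliton of the full equation (Theorem~\ref{th:stable}).
\item If $\beta<\beta_c(P)$, managed solitons are unstable, with a growth rate proportional to the modulation frequency (Theorem~\ref{th:unstable}).
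\item Stable averaged pulses exist on both sides of the threshold (Theorem~\ref{th:nls} and Corollary~\ref{cor}). Stable managed solitons exist for sinusoidal or two-step NM of any strength (Theorem~\ref{th:flat}).
\end{itemize}
For the modulation $1+f\cos\omega t$ used in Ref.~\cite{ATA}, the threshold is $\beta_c\approx Pf/(2\omega)$ when $Pf/\omega$ is small.

Section~\ref{sec:aver} contains the averaged equation, including a term that is absent from Ref.~\cite{ATA}. The critical filtering is studied in Sec.~\ref{sec:crit}. The two theorems on the full equation are proved in Sec.~\ref{sec:sol}, and stable pulses are constructed in Sec.~\ref{sec:pulses}.

\section{The averaged complex GL equation}
\label{sec:aver}

The model is
\begin{equation}
iu_t+\tfrac12u_{xx}+\gamma(t)|u|^2u+\chi|u|^4u
=i\delta u+i\beta u_{xx}+i\alpha|u|^2u+i\kappa|u|^4u ,
\label{cgl}
\end{equation}
with $x\in\mathbb R$, $\beta>0$ and $\gamma(t)=\gamma_0+\epsilon^{-1}\gamma_1(\tau)$, $\tau=t/\epsilon$. The function $\gamma_1$ is bounded, has period $1$ and has zero mean. Let $\Gamma$ be its zero-mean antiderivative, and put
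\begin{gather*}
\sigma^2=\int_0^1\Gamma^2d\tau,\qquad \sigma_3=\int_0^1\Gamma^3d\tau,\qquad
\osc\Gamma=\max\Gamma-\min\Gamma,\\
a=\beta+\tfrac i2,\qquad F(I)=\delta+(\alpha+i\gamma_0)I+(\kappa+i\chi)I^2 .
\end{gather*}
We identify $\mathbb C$ with $\mathbb R^2$ and write $\langle u,v\rangle=\re\int uv^*dx$. Linearizations are real-linear, and their spectra are taken after complexification. The positive constants $C,c$ do not depend on $\epsilon$.

As in Refs.~\cite{PKFZ,ZP,ATA}, set $u=ve^{i\Gamma I}$ with $I=|v|^2$. Then $v_t+i\Gamma I_tv=aE+Fv$, where
\[
E=v_{xx}+i\Gamma(2I_xv_x+I_{xx}v)-\Gamma^2I_x^2v .
\]
Since $I_t=2\re[v^*(aE+Fv)]$, Eq.~(\ref{cgl}) is equivalent to
\begin{equation}
v_t=\cN(\tau,v):=aE+Fv-2i\Gamma v\re[v^*(aE+Fv)].
\label{veq}
\end{equation}
With $j=\im(v^*v_x)$ we have
\[
v^*E=v^*v_{xx}+\Gamma[i(I_x^2+II_{xx})-2I_xj]-\Gamma^2II_x^2 .
\]
Averaging Eq.~(\ref{veq}) over $\tau$ therefore gives
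\begin{align}
w_t=\bar\cN(w):={}&aw_{xx}+F(I)w+i\sigma^2\big(II_{xx}+\tfrac12I_x^2\big)w\nonumber\\
&+\beta\sigma^2I_x(4ij-I_x)w+2i\beta\sigma_3II_x^2w ,
\label{aver}
\end{align}
where $I$ and $j$ now refer to $w$. For $\sigma_3=0$ this is the equation of Ref.~\cite{ATA}. The last term vanishes for sinusoidal and two-step $\gamma_1$, but not in general.

The coefficient of $v_{xx}$ in Eq.~(\ref{veq}) is a real $2\times2$ matrix $A(\tau,v)$, polynomial in $v$. In the basis $(v/|v|,iv/|v|)$, with $s=2I\Gamma$, it is $A=\beta+\frac12B(s)$, where
\[
B(s)=S(s)^{-1}\begin{pmatrix}0&-1\\1&0\end{pmatrix}S(s)
=\begin{pmatrix}-s&-1\\1+s^2&s\end{pmatrix},\qquad
S(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
The mean of $A$ has the eigenvalues $\beta\pm\frac i2(1+4\sigma^2I^2)^{1/2}$. Thus Eq.~(\ref{aver}) is parabolic for every $\beta>0$. Its linearization at a smooth localized function generates an analytic semigroup on $L^2$~\cite{Amann}, and hence on the Sobolev spaces $H^k$, $|k|\le2$, with the same spectrum.

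A \emph{pulse} is an even function $w\ne0$ that belongs to every $H^k$ and satisfies $\bar\cN(w)=i\Omega w$ with real $\Omega$. Its linearization $\cL=D\bar\cN(w)-i\Omega$ annihilates $iw$ and $w_x$. The pulse is \emph{spectrally stable} if $0$ is an eigenvalue of algebraic multiplicity two and the rest of the spectrum lies in $\re\lambda\le-c$. Such a pulse persists, with its stability, under small changes of the coefficients. Indeed, $0$ is algebraically simple on even functions, so the implicit function theorem applies with $\Omega$ as an unknown. The two zero modes are preserved by symmetry.

A \emph{managed soliton} is a nonzero solution of Eq.~(\ref{cgl}) of the form
\begin{equation}
u=e^{i\Omega_\epsilon t}V_\epsilon e^{i\Gamma(t/\epsilon)|V_\epsilon|^2},\qquad
V_\epsilon\in C(\mathbb R;H^1),\quad V_\epsilon(t+\epsilon)=V_\epsilon(t).
\label{managed}
\end{equation}

\section{The critical spectral filtering}
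\label{sec:crit}

Freeze $v$ in the equation $z_t=A(t/\epsilon,v)z_{xx}$. A Fourier mode with wave number $\xi$ has the amplitude $e^{-2\beta\nu\tau}\zeta(\tau)$, where $\nu=\epsilon\xi^2/2$ and
\begin{equation}
\zeta'=-\nu B(2I\Gamma)\zeta .
\label{zeta}
\end{equation}
If $(p,q)=S(2I\Gamma)\zeta$ and $y=p+iq$, then
\begin{equation}
y'=-i\nu y+iI\gamma_1(y+y^*),\qquad\text{that is,}\qquad
p''+(\nu^2-2\nu I\gamma_1)p=0 .
\label{hill}
\end{equation}
Let $e^{\mu(\nu,I)}\ge1$ be the spectral radius of the monodromy matrix of this Hill equation. We define
\begin{equation}
\beta_c(P)=\sup_{0\le I\le P}\ \sup_{\nu>0}\frac{\mu(\nu,I)}{2\nu}.
\label{betac}
\end{equation}
It depends only on the product $P\Gamma$.

\begin{lemma}\label{lem:ode}
Let $b>2\beta_c(P)$. The propagator of Eq.~(\ref{zeta}) from $\tau'$ to $\tau\ge\tau'$ is bounded by $Ce^{b\nu(\tau-\tau')}$, uniformly in $\nu>0$ and $I\le P$.
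\end{lemma}

\begin{proof}
Equation~(\ref{hill}) gives $|y|'\le P\|\gamma_1\|_\infty|y|$, which settles large $\nu$. For bounded $\nu$ it suffices to estimate powers of the monodromy matrix.

For small $\nu$ this matrix is $\exp(-\nu\bar B+O(\nu^2))$, where $\bar B$ is the mean of $B$. The matrix $\bar B$ is skew for the quadratic form $(1+4\sigma^2I^2)\zeta_1^2+\zeta_2^2$. In the corresponding norm the monodromy is bounded by $1+C\nu^2\le e^{b\nu}$.

The remaining pairs $(\nu,I)$ form a compact set. There $e^{-b\nu}$ times the monodromy has spectral radius less than $1$, so its powers are uniformly bounded.
\end{proof}

\begin{proposition}\label{prop:bc}
\begin{enumerate}
\item[(a)] $\beta_c(P)\le\frac12P\osc\Gamma$.
\item[(b)] As $P\to0$, $\beta_c(P)=P\max_{n\ge1}|\Gamma_n|+O(P^2)$, where $\Gamma_n$ are the Fourier coefficients of $\Gamma$.
\item[(c)] Given $\sigma,P,\beta>0$, there are integers $N,K$ such that the multi-tone profile
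\begin{equation}
\Gamma=\sigma\sqrt{2/N}\,\sum_{n=1}^N\sin(2\pi K^n\tau)
\label{tones}
\end{equation}
has $\beta_c(P)<\beta$. It has variance $\sigma^2$ and $\sigma_3=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Adding a constant to $s$ conjugates $B(s)$ by a constant matrix. So we may assume $|s|\le r:=I\osc\Gamma$. For the form $(1+r^2)\zeta_1^2+\zeta_2^2$, the symmetric part of $B(s)$ has the eigenvalues
\[
\pm\Big[s^2+\frac{(r^2-s^2)^2}{4(1+r^2)}\Big]^{1/2}.
\]
Their modulus is at most $r$, so $\mu\le\nu r$.

(b) Write the monodromy of Eq.~(\ref{hill}) as $y\mapsto m_1y+m_2y^*$, with $|m_1|^2-|m_2|^2=1$. Then $\sinh^2\mu=\max\{0,|m_2|^2-(\im m_1)^2\}$. One Picard iteration gives, uniformly in $\nu$,
\[
m_1=e^{-i\nu}+O(I^2),\qquad
|m_2|=I\Big|\int_0^1\gamma_1e^{2i\nu\tau}d\tau\Big|+O(I^2).
\]
So $\mu>0$ requires $\nu=n\pi+O(I)$. The case $n=0$ does not occur, because for small $\nu$ the traceless exponent $-\nu\bar B+O(\nu^2)$ has positive determinant. For $n\ge1$ we get $\mu\le2\pi nI|\Gamma_n|+O(I^2)$, with equality at $\nu=n\pi$.

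(c) Fix $N$ and let $K\to\infty$. The constants below depend on $N,\sigma,P$ but not on $\nu$. Split $s=2I\Gamma$ as $s_1+s_2+s_3$. Here $s_1$ contains the tones with $K^n\le\nu K^{-1/2}$, $s_3$ those with $K^n\ge\nu K^{1/2}$, and $s_2$ has at most one tone. Since $s_1'=O(\nu K^{-1/2})$, the vector $\tilde\zeta=S(s_1)\zeta$ obeys
\[
\tilde\zeta'=-\nu\big[B(s_2+s_3)+O(K^{-1/2})\big]\tilde\zeta .
\]
Write $B(s_2+s_3)=B_0+B_1$, where $B_0$ is $B(s_2)$ with the mean $\overline{s_3^2}$ added to its lower left entry. All frequencies in $B_1$ are at least $\frac12\nu K^{1/2}$. So $B_1$ has a periodic antiderivative $B_2=O(\nu^{-1}K^{-1/2})$. The substitution $\tilde\zeta=(1-\nu B_2)\hat\zeta$ gives $\hat\zeta'=-\nu[B_0+O(K^{-1/2})]\hat\zeta$.

For the form $(1+\overline{s_3^2})\hat\zeta_1^2+\hat\zeta_2^2$, the symmetric part of $B_0$ has norm at most $|s_2|+s_2^2/2$. Hence $\mu/\nu\le r+r^2/2+O(K^{-1/2})$ with $r=2P\sigma\sqrt{2/N}$. Take $N$ large and then $K$ large. Finally, $\sigma_3=0$ because $\Gamma$ is odd.
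\end{proof}

For $\gamma=1+f\cos\omega t$ we have $\epsilon=2\pi/\omega$ and $\Gamma=(f/\omega)\sin2\pi\tau$. Therefore
\begin{equation}
\beta_c(P)\le\frac{Pf}{\omega},\qquad
\beta_c(P)=\frac{Pf}{2\omega}+O\Big(\frac{P^2f^2}{\omega^2}\Big).
\label{cosine}
\end{equation}

\section{Existence and stability of nonlinearity managed dissipative solitons}
\label{sec:sol}

\subsection{Averaging on finite intervals}

Let $X=C([0,T];H^1)\cap L^2(0,T;H^2)$ and $Y=L^2(0,T;L^2)$. In this subsection $w\in C^1([0,T];H^k)$ for every $k$, $|w|^2\le P$, and $\beta>\beta_c(P)$. We put $\cL_\epsilon(t)=D_v\cN(t/\epsilon,w(t))$. All constants are uniform over subintervals of $[0,T]$ and over time shifts of $\Gamma$.

\begin{lemma}\label{lem:mr}
The problem $z_t=\cL_\epsilon z+g$, $z(0)=z_0$, has a unique solution in $X$, and
\[
\|z\|_X+\|z_t\|_Y\le C(\|z_0\|_{H^1}+\|g\|_Y).
\]
\end{lemma}

\begin{proof}
We use the standard method of frozen coefficients. First let $z_0=0$ and let $w$ be independent of $t$. For constant $v$ with $|v|^2\le P$, Lemma~\ref{lem:ode} with $b<2\beta$ bounds the Fourier propagator of $\partial_t+\lambda-A\partial_x^2$ by $Ce^{-(\lambda+c\xi^2)(t-t')}$. Young's inequality and Plancherel's identity give, for all $\lambda\ge1$,
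\begin{equation}
\|z_{xx}\|_Y+\lambda\|z\|_Y\le C_0\|(\partial_t+\lambda-A(t/\epsilon,v)\partial_x^2)z\|_Y .
\label{frozen}
\end{equation}

Since $w$ is smooth and decays, there is a finite smooth partition of unity such that, on each support, $A(\tau,w(x))$ is within $1/(2C_0)$ of a frozen matrix for all $\tau$. Apply (\ref{frozen}) to each piece of $z$ and sum. The commutators and the lower order terms of $\cL_\epsilon$ contribute at most
\[
C(\|z_x\|_Y+\|z\|_Y)\le C\lambda^{-1/2}(\|z_{xx}\|_Y+\lambda\|z\|_Y),
\]
which is absorbed for large $\lambda$. So (\ref{frozen}) holds with $\cL_\epsilon$ in place of $A\partial_x^2$ and a larger constant. It holds uniformly for the functions $\theta w$, $0\le\theta\le1$, and the method of continuity gives existence.

The factor $e^{\lambda t}$ removes $\lambda$. The equation bounds $z_t$, and hence $\sup_t\|z\|_{H^1}$. Nonzero data are removed by subtracting $e^{t\partial_x^2}z_0$. A time-dependent $w$ is a small perturbation of a time-independent one on each of finitely many short intervals.
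\end{proof}

\begin{proposition}\label{prop:av}
Suppose also that $w$ solves Eq.~(\ref{aver}). If $d=\epsilon+\|v(0)-w(0)\|_{H^1}$ is small enough, the solution of Eq.~(\ref{veq}) exists on $[0,T]$ and $\|v-w\|_X\le Cd$. The map $v(0)\mapsto v(t)$ is $C^1$ on $H^1$, and its derivative is within $Cd$ of the propagator of $\cL_\epsilon$.
\end{proposition}

\begin{proof}
Put $w_\epsilon=w+\epsilon\int_0^{t/\epsilon}[\cN(\tau,w(t))-\bar\cN(w(t))]\,d\tau$. The integral is periodic in its upper limit, so $w_\epsilon-w=O(\epsilon)$ in $X$, and $w_\epsilon$ solves Eq.~(\ref{veq}) up to $O(\epsilon)$ in $Y$.

Each term of $\cN$ is a polynomial in $v,v^*$ times either no derivative, one second derivative, or two first derivatives. The embedding $H^1\subset L^\infty$ and the bound $\|z_x\tilde z_x\|_Y\le\|z_x\|_{L^\infty L^2}\|\tilde z_x\|_{L^2L^\infty}$ show that $\cN$ is a bounded polynomial map from $X$ to $Y$. Hence $z=v-w_\epsilon$ satisfies $z_t=\cL_\epsilon z+\mathcal R(z)$, where
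\[
\|\mathcal R(0)\|_Y\le C\epsilon,\qquad
\|D\mathcal R(z)\|_{X\to Y}\le C(\epsilon+\|z\|_X)
\]
for $\|z\|_X\le1$. All claims follow from Lemma~\ref{lem:mr} and the contraction principle.
\end{proof}

\subsection{Stable solitons above the threshold}

For $g=(x_0,\varphi)$ write $(gv)(x)=e^{i\varphi}v(x-x_0)$. These maps are symmetries of Eqs.~(\ref{cgl}) and (\ref{veq}).

\begin{theorem}\label{th:stable}
Let $w$ be a spectrally stable pulse with $P=\max|w|^2$, and let $\beta>\beta_c(P)$. For all sufficiently small $\epsilon$, Eq.~(\ref{cgl}) has a managed soliton $u_\epsilon$ with
\[
\sup_t\|V_\epsilon(t)-w\|_{H^1}+|\Omega_\epsilon-\Omega|\le C\epsilon .
\]
There is $r>0$, independent of $\epsilon$, with the following property. If $d_0=\|u(0)-u_\epsilon(0)\|_{H^1}<r$, then the solution $u$ is global, and for some $g$ with $|g|\le Cd_0$,
\[
\|u(t)-gu_\epsilon(t)\|_{H^1}\le Ce^{-ct}d_0,\qquad t\ge0 .
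\]
\end{theorem}

\begin{proof}
The map $v\mapsto ve^{i\Gamma|v|^2}$ and its inverse are Lipschitz on bounded sets of $H^1$, so we may work with Eq.~(\ref{veq}). We pass to the frame rotating with frequency $\Omega$, in which $w$ is stationary, and include $-i\Omega$ in $\cL_\epsilon$. Unmarked norms are those of $H^1$.

Let $\Pi$ be the spectral projection of $\cL$ onto its kernel. Fix $T$ with $\|e^{T\cL}(1-\Pi)\|\le\frac14$, and let $T_\epsilon=\epsilon\lceil T/\epsilon\rceil$. Denote by $\Psi$ the map $v(0)\mapsto v(T_\epsilon)$.

\emph{Step 1. Convergence of the linearized map.} Let $z_t=\cL_\epsilon z$, $z(0)=z_0$. The second order operator $\mathcal K(t)=\epsilon^{-1}\int_0^t(\cL_\epsilon-\cL)\,dt'$ has bounded coefficients, smooth in $x$, and vanishes at $t=0$ and $t=T_\epsilon$. The function $\tilde z=z-\epsilon\mathcal Kz$ satisfies
\[
\tilde z_t=\cL\tilde z+\epsilon(\cL\mathcal Kz-\mathcal Kz_t).
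\]
By Lemma~\ref{lem:mr}, the last term is $O(\epsilon\|z_0\|)$ in $L^2(0,T_\epsilon;H^{-2})$. Thus
\[
\|z(T_\epsilon)-e^{T_\epsilon\cL}z_0\|_{H^{-2}}\le C\epsilon\|z_0\| .
\]
Lemma~\ref{lem:mr} also gives a time $t_1$ with $\|z(t_1)\|_{H^2}\le C\|z_0\|$. Applying the lemma to $z_x$ on $[t_1,T_\epsilon]$, through difference quotients, we get $\|z(T_\epsilon)\|_{H^2}\le C\|z_0\|$. The same bound holds for $e^{T_\epsilon\cL}z_0$. Interpolation between $H^{-2}$ and $H^2$, together with Proposition~\ref{prop:av}, yields
\begin{equation}
\|\Psi(w)-w\|\le C\epsilon,\qquad
\|D\Psi(w+z)-e^{T\cL}\|\le C(\epsilon^{1/4}+\|z\|).
\label{map}
\end{equation}

\emph{Step 2. Existence.} We solve $\Psi(w+z)=e^{i\vartheta}(w+z)$ for even $z\in\ker\Pi$ and real $\vartheta$. By (\ref{map}), the derivative of this equation is close to the invertible map $(z,\vartheta)\mapsto(e^{T\cL}-1)z-i\vartheta w$. So there is exactly one solution in a ball independent of $\epsilon$, and it is $O(\epsilon)$. Let $v$ be the solution of Eq.~(\ref{veq}) starting from $w+z$, and put $V=e^{-i\vartheta t/T_\epsilon}v$. Then $V$ has period $T_\epsilon$ and stays within $C\epsilon$ of $w$.

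The function $V(\epsilon)$ also satisfies $\Psi(V(\epsilon))=e^{i\vartheta}V(\epsilon)$. After a small phase rotation it lies in $w+\ker\Pi$. Uniqueness gives $V(\epsilon)=e^{i\varphi}V(0)$, so $V(k\epsilon)=e^{ik\varphi}V(0)$ for all integers $k$. All these functions are close to $w$, which forces $e^{i\varphi}=1$. We take $V_\epsilon=V$ and $\Omega_\epsilon=\Omega+\vartheta/T_\epsilon$.

\emph{Step 3. Stability.} Put $V_0=V(0)$. By Proposition~\ref{prop:av}, $\|V(t_0)\|_{H^2}\le C$ for some $t_0\in[0,T_\epsilon]$, so $\|gV(t_0)-V(t_0)\|\le C|g|$. Lipschitz dependence on the data and periodicity give $\|gV_0-V_0\|\le C|g|$ for small $g$.

The projection $\Pi$ has a smooth kernel, and its range is spanned by $w_x$ and $iw$. Hence for each small $z$ the implicit function theorem gives $g$ such that $z'=g^{-1}(V_0+z)-V_0$ satisfies
\begin{equation}
\Pi z'=0,\qquad |g|\le C\|\Pi z\|,\qquad \|z'\|\le\|z\|+C\|\Pi z\| .
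\label{modul}
\end{equation}
Now let $\Pi z=0$ and $z_1=e^{-i\vartheta}\Psi(V_0+z)-V_0$. By (\ref{map}), $z_1=e^{T\cL}z+o(1)\|z\|$, where $o(1)$ is small when $\epsilon$ and $\|z\|$ are small. Thus $\Pi z_1=o(1)\|z\|$, and (\ref{modul}) gives $\|z_1'\|\le\frac12\|z\|$.

On iteration the perturbations decay geometrically, and the corrections $g$ are summable. Proposition~\ref{prop:av} covers the times between multiples of $T_\epsilon$.
\end{proof}

By Proposition~\ref{prop:bc}(c), every spectrally stable pulse with $\sigma_3=0$ is realized in this way by some management profile, however small $\beta$ is.

\subsection{Instability below the threshold}

The \emph{Floquet multipliers} of a managed soliton are the eigenvalues of the linearized evolution over one period $\epsilon$, in the frame rotating with frequency $\Omega_\epsilon$.

\begin{theorem}\label{th:unstable}
Let $w\in H^1$, $P=\max|w|^2$ and $\beta<\beta_c(P)$. Consider any managed solitons with $\sup_t\|V_\epsilon-w\|_{H^1}\to0$ and $\epsilon\Omega_\epsilon\to0$ as $\epsilon\to0$. Choose $\varrho$ with
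\[
0<\log\varrho<\sup_{I\le P,\ \nu>0}\,[\mu(\nu,I)-2\beta\nu].
\]
Then for all sufficiently small $\epsilon$ there is a Floquet multiplier of modulus at least $\varrho$.
\end{theorem}

The linearized operator is not normal, so the growth of short wave packets would not prove this. We use traces and a determinant instead. The idea is similar to the use of local trace formulas to detect resonances~\cite{Sjostrand}.

\begin{proof}
In the variables $\tau=t/\epsilon$ and $y=x/\sqrt\epsilon$, the linearization of Eq.~(\ref{cgl}) is
\begin{equation}
z_\tau=az_{yy}+\epsilon(\delta-i\Omega_\epsilon)z+W_\epsilon(\tau,\sqrt\epsilon\,y)z .
\label{lin}
\end{equation}
The real $2\times2$ matrix $W_\epsilon(\tau,x)$ has period $1$ in $\tau$. Uniformly in $\tau$, it converges in $L^1_x\cap L^\infty_x$ to the matrix $W$ given by
\[
Wz=i\gamma_1(2|U|^2z+U^2z^*),\qquad U=we^{i\Gamma|w|^2}.
\]
Let $\cU(\tau)$ be the propagator of Eq.~(\ref{lin}) from time $0$, acting on $L^2(\mathbb R;\mathbb C^2)$. Let $\cU_0(\tau)$ be the propagator without $W_\epsilon$. Put $M=\cU(1)$ and $M_0=\cU_0(1)$.

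\emph{Step 1. Traces.} On bounded $\tau$ intervals the kernel of $\cU_0(\tau)$ is bounded by $Cg_\tau(y-y')$, where $g_\tau$ is the heat kernel with diffusivity $|a|^2/\beta$. The Dyson series gives the same bound for $\cU(\tau)$. In the formula
\[
M^n-M_0^n=\int_0^n\cU_0(n-\tau)W_\epsilon\,\cU(\tau)\,d\tau
\]
we split $W_\epsilon$ into two factors of size $|W_\epsilon|^{1/2}$. The integrand becomes a product of two Hilbert-Schmidt operators, with norms at most $C_n\epsilon^{-1/4}(n-\tau)^{-1/4}$ and $C_n\epsilon^{-1/4}\tau^{-1/4}$. In particular, the trace norm satisfies
\begin{equation}
\|M-M_0\|_1\le C\epsilon^{-1/2}.
\label{tracenorm}
\end{equation}
In terms of the kernels, with $y=x/\sqrt\epsilon$,
\[
\sqrt\epsilon\,\tr(M^n-M_0^n)=\int_0^n\!\!\iint
\tr\big[\cU_0(n-\tau;\eta)\,W_\epsilon(\tau,x)\,\cU(\tau;y,y+\eta)\big]\,d\eta\,dx\,d\tau .
\]
Replacing the displayed factor $W_\epsilon$ by $W$ costs $o(1)$. For fixed $\tau,x,\eta$, each term of the Dyson series for the last factor converges to the same term with $W$ frozen at $x$. The Gaussian bounds justify dominated convergence. Duhamel's formula for the frozen equation then gives, for each fixed $n$,
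\begin{equation}
\sqrt\epsilon\,\tr(M^n-M_0^n)\to c_n:=\frac1{2\pi}\iint\tr(\mathsf m^n-\mathsf m_0^n)\,dx\,d\xi .
\label{cn}
\end{equation}
Here $\mathsf m(x,\xi)$ is the monodromy matrix of $z'=(-a\xi^2+W(\tau,x))z$, and $\mathsf m_0=e^{-a\xi^2}$.

\emph{Step 2. Growth of $c_n$.} The periodic rotation by the phase of $U$ turns the frozen equation into Eq.~(\ref{hill}) with the damping $2\beta\nu$, where $\nu=\xi^2/2$ and $I=|w(x)|^2$. So for even $n$ we always have $\tr\mathsf m^n\ge-2e^{-n\beta\xi^2}$. Where $\mu>0$, we have $\tr\mathsf m^n\ge e^{n(\mu-2\beta\nu)}$.

The function $|w|^2$ takes every value in $(0,P]$, and $\mu$ is continuous. Hence there are $\varrho_1>\varrho$ and a bounded open set of points $(x,\xi)$ on which $\tr\mathsf m^n\ge\varrho_1^n$. Choose $x_1$ so that this set lies in $|x|<x_1$, and so that $|W|\le\log\varrho$ for $|x|\ge x_1$. In the latter region Duhamel's formula gives $|\mathsf m^n-\mathsf m_0^n|\le Cn|w(x)|^2\varrho^ne^{-n\beta\xi^2}$. Therefore
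\begin{equation}
c_n\ge c\varrho_1^n-Cn\varrho^n\qquad(n\text{ even}).
\label{grow}
\end{equation}

\emph{Step 3. The determinant.} Since $\|M_0\|\le e^{\epsilon\delta}\to1$, the function
\[
\Delta(\zeta)=\det\big[1-\zeta(M-M_0)(1-\zeta M_0)^{-1}\big]
\]
is holomorphic near the disc $|\zeta|\le1/\varrho$. On this disc $\log|\Delta|\le C\epsilon^{-1/2}$, by (\ref{tracenorm}). Its zeros are reciprocals of eigenvalues of $M$, and near the origin~\cite{GK}
\[
\log\Delta(\zeta)=-\sum_{n\ge1}\frac{\zeta^n}{n}\tr(M^n-M_0^n).
\]
Suppose that, along a sequence $\epsilon\to0$, no eigenvalue has modulus at least $\varrho$. Then $\log\Delta$ is holomorphic on the disc, vanishes at $0$, and has real part at most $C\epsilon^{-1/2}$. Carath\'eodory's inequality for its Taylor coefficients gives $\sqrt\epsilon\,|\tr(M^n-M_0^n)|\le2Cn\varrho^n$, with $C$ independent of $n$. By (\ref{cn}), $|c_n|\le2Cn\varrho^n$. This contradicts (\ref{grow}).
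\end{proof}

\section{Stable pulses of the averaged equation}
\label{sec:pulses}

We now verify the hypothesis of Theorem~\ref{th:stable} in two regimes.

\subsection{Weak filtering}

Without management, stable GL pulses near the NLS limit were obtained by Kapitula and Sandstede~\cite{KS} with the Evans function. The management terms in Eq.~(\ref{aver}) are quasilinear, and we need stability uniformly as $\beta\to0$. We obtain it from an energy identity.

\begin{theorem}\label{th:nls}
Let $\gamma_0=1$, $\chi=0$ and $(\delta,\alpha,\kappa)=\beta(\hat\delta,\hat\alpha,\hat\kappa)$ with $\hat\delta<0$. Suppose that
\[
G(P)=\hat\delta+\tfrac13(2\hat\alpha-1)P+\tfrac8{15}\hat\kappa P^2
\]
has a root $P_0>0$ with $G'(P_0)<0$. Then Eq.~(\ref{aver}) has a spectrally stable pulse whenever $\beta>0$, $\sigma$ and $|\sigma_3|$ are sufficiently small. Its peak intensity tends to $P_0$ as these three numbers tend to zero.
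\end{theorem}

Such a root exists if $\hat\kappa<0$ and $2\hat\alpha-1>(96\hat\delta\hat\kappa/5)^{1/2}$.

\begin{proof}
We have $\bar\cN(v)-i\Omega v=-i\nabla\mathcal S(v)+\beta\cD(v)$, where
\begin{align*}
\mathcal S&=\frac14\int\big(|v_x|^2+2\Omega I-I^2+\sigma^2II_x^2\big)dx,\\
\cD&=v_{xx}+\big[\hat\delta+\hat\alpha I+\hat\kappa I^2+\sigma^2I_x(4ij-I_x)+2i\sigma_3II_x^2\big]v .
\end{align*}
Put $\mathcal M_1(v)=\langle v,\cD(v)\rangle$ and $\mathcal M_2(v)=\langle iv_x,\cD(v)\rangle$. The two symmetries of $\mathcal S$ give
\begin{equation}
\langle v,\bar\cN(v)-i\Omega v\rangle=\beta\mathcal M_1(v),\qquad
\langle iv_x,\bar\cN(v)-i\Omega v\rangle=\beta\mathcal M_2(v).
\label{balance}
\end{equation}

For $\beta=\sigma=\sigma_3=0$ the pulses are $\phi=\sqrt P\sech(\sqrt Px)$, with $\Omega=P/2$. Let $\cH^0$ be the Hessian of $\mathcal S$ at $\phi$, and let $\cL^0=-i\cH^0$. We use three known facts~\cite{Weinstein,Kaup,CGNT}:
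\begin{itemize}
\item The spectrum of $\cL^0$ is $\{0\}\cup\pm i[\Omega,\infty)$, and $0$ is its only eigenvalue.
\item The kernel is spanned by $i\phi,\phi_x$, and the generalized kernel by these and $\partial_P\phi,ix\phi$.
\item If $\Pi^0$ is the spectral projection at $0$, then $\cH^0$ is coercive in $H^1$ on $\ker\Pi^0$.
\end{itemize}

\emph{Existence.} On even functions, $\cL^0$ has kernel $\mathbb Ri\phi$ and range $\phi^\perp$. So for $P$ near $P_0$ and $\Omega=P/2$, the implicit function theorem solves $\bar\cN(w)-i\Omega w=\Lambda w$ for a real $\Lambda$ and an even $w\perp i\phi$ near $\phi$ in $H^4$. By (\ref{balance}), $\Lambda=0$ when $\mathcal M_1(w)=0$. In the limit, $\mathcal M_1(\phi)=2\sqrt P\,G(P)$, which has a simple zero at $P_0$. A second use of the implicit function theorem gives the pulse. It is smooth by elliptic regularity.

\emph{Small eigenvalues.} In the disc $|\lambda|<P_0/4$, the operator $\cL$ has a two-dimensional spectral subspace of each parity. The even one is spanned by $iw$ and some $z\to\partial_P\phi$, with $\cL z\in\lambda_1z+\mathbb Riw$. The odd one is spanned by $w_x$ and some $\tilde z\to ix\phi$, with $\cL\tilde z\in\lambda_2\tilde z+\mathbb Rw_x$. Differentiating (\ref{balance}) at $w$ gives
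\[
\lambda_1\langle w,z\rangle=\beta D\mathcal M_1(w)z,\qquad
\lambda_2\langle iw_x,\tilde z\rangle=\beta D\mathcal M_2(w)\tilde z .
\]
In the limit, $\langle\phi,\partial_P\phi\rangle=1/(2\sqrt{P_0})$ and $\langle i\phi_x,ix\phi\rangle=-\frac12\int\phi^2$. Also $\mathcal M_2(\phi e^{ikx})=2k\int\phi_x^2+O(k^3)$, since $G(P_0)=0$. Hence
\[
\lambda_1/\beta\to4P_0G'(P_0)<0,\qquad \lambda_2/\beta\to-\tfrac43P_0<0 .
\]

\emph{Other spectrum.} Since $\delta<0$, any spectrum in $\re\lambda\ge0$ consists of eigenvalues. Suppose that, along a sequence of parameters tending to zero,
\[
\cL z=\lambda z,\qquad \re\lambda\ge0,\qquad |\lambda|\ge P_0/4,\qquad \|z\|_{H^2}=1 .
\]
Applying $\Pi^0$ and using that $\cL^0\Pi^0$ is nilpotent, we find $\Pi^0z=o(1)\|z\|_{H^1}$. Therefore $(\cH z,z)\ge0$, where $\cH$ is the Hessian of $\mathcal S$ at $w$ and $(\cdot,\cdot)$ is the complexified inner product.

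We have $\cL=-i\cH+\beta D\cD(w)$, and the real matrix representing $i$ is skew. Thus
\[
0\le\beta^{-1}\re\lambda\,(\cH z,z)=\re(\cH z,D\cD(w)z).
\]
In the limit, $\cH$ and $D\cD(w)$ become $-\frac12\partial_x^2+\Omega$ and $\partial_x^2+\hat\delta$, each plus a matrix potential of size $O(\phi^2)$. So the right side is at most $-c+C\|\phi^2z\|_{L^2}+o(1)$, and $\|\phi^2z\|_{L^2}$ stays away from zero. It follows that $\lambda$ is bounded. By compactness, a subsequence of $z$ converges weakly to a nonzero eigenfunction of $\cL^0$ with a nonzero eigenvalue, which is impossible.

Since $\cL$ is sectorial and $0$ is isolated in its spectrum, the pulse is spectrally stable.
\end{proof}

Combining this result with Theorems~\ref{th:stable} and \ref{th:unstable}, Eq.~(\ref{cosine}) and Proposition~\ref{prop:bc}(c), we obtain both sides of the threshold.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{th:nls}, let $\gamma=1+f\cos\omega t$ with $f/\omega=k\beta$. Fix $k>0$, and then fix a sufficiently small $\beta$.
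\begin{enumerate}
\item[(a)] If $kP_0<2$, Eq.~(\ref{cgl}) has an asymptotically stable managed soliton for all large $\omega$.
\item[(b)] If $kP_0>2$, the averaged pulse $w$ is still spectrally stable. However, managed solitons that tend to $w$, as in Theorem~\ref{th:unstable}, are unstable for all large $\omega$.
\item[(c)] In case (b), a suitable profile (\ref{tones}) with the same averaged equation gives an asymptotically stable managed soliton for all small $\epsilon$.
\end{enumerate}
\end{corollary}

\subsection{Management of arbitrary strength}

For strong filtering we use flat-top pulses, formed by two fronts bound through the phase gradient. For the unmanaged equation, such pulses were found numerically by Thual and Fauve~\cite{TF}. The binding mechanism was explained by perturbation theory in Refs.~\cite{MN,HJP}. We prove that it works in Eq.~(\ref{aver}) for every $\sigma$.

\begin{theorem}\label{th:flat}
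Let $\gamma_1$ be any profile with $\sigma_3=0$, and let $P_0>0$. There are $\beta_0$ and a nonempty open set of coefficients $(\gamma_0,\chi,\delta,\alpha,\kappa)$ with the following property. For these coefficients and every $\beta>\beta_0$, Eq.~(\ref{aver}) has a spectrally stable pulse with $P_0/2<P<2P_0$, and $\beta>\beta_c(P)$. Consequently, Eq.~(\ref{cgl}) has an asymptotically stable managed soliton for all small $\epsilon$.
\end{theorem}

The nonlinear phase swing $P\osc\Gamma$ of these solitons can thus be arbitrarily large.

\begin{proof}
Rescaling the amplitude, we may take $P_0=1$. After $x$ is rescaled by $\sqrt\beta$, Eq.~(\ref{aver}) depends on $\beta$ only through terms proportional to $1/\beta$. By persistence of stable pulses and Proposition~\ref{prop:bc}(a), it suffices to find one spectrally stable pulse for $1/\beta=0$, with peak intensity close to $1$. We solve
\[
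\mathcal G:=w''+\big[(I-I_*+h)(1-I)+i\eta I-i\Omega+\sigma^2I'(4ij-I')\big]w=0 ,
\]
where $h$ and $\eta$ are small, and $I_*\in(0,1)$ is defined by
\begin{equation}
\int_0^1e^{-2\sigma^2I^2}(I-I_*)(1-I)\,dI=0 .
\label{maxwell}
\end{equation}
For $w=\rho e^{i\psi}$ and $m=\rho^2e^{2\sigma^2\rho^4}$, direct substitution gives
\begin{equation}
e^{-i\psi}\mathcal G=\mathcal E(\rho)+h(1-\rho^2)\rho-\rho\psi'^2
+i\rho\big[m^{-1}(m\psi')'+\eta\rho^2-\Omega\big],
\label{polar}
\end{equation}
where $\mathcal E(\rho)=\rho''-4\sigma^2\rho^3\rho'^2+(\rho^2-I_*)(1-\rho^2)\rho$.

\emph{Step 1. Two fronts.} In the variable $\int_0^\rho e^{-\sigma^2s^4}ds$, the equation $\mathcal E=0$ is a Newton equation. By (\ref{maxwell}), its saddles $\rho=0$ and $\rho=1$ have equal energy. So it has a decreasing solution $R$ joining $1$ to $0$. This front converges exponentially at both ends, $R(y)$ is comparable to $\min\{1,e^{-\sqrt{I_*}y}\}$, and $|R^{(k)}|\le C_kR$.

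Take $\ell$ large, $L\in[\ell,2\ell]$ and $\eta=e^{-\sqrt\ell}$. We write $\tO(\eta^k)$ for quantities bounded by $\ell^C\eta^k$. From now on,
\[
\rho=R(x-L)R(-x-L),\qquad \theta=\partial_L\rho>0 .
\]
Then $\mathcal E(\rho)$ and its derivatives in $x$ and $L$ are $O(e^{-cL})\rho$, which is smaller than any power of $\eta$.

At $w=\rho$ and $h=\eta=\Omega=0$, the linearization $\cL_0$ acts on real and imaginary parts by two operators $\cL_+$ and $\cL_-$. They are self-adjoint for the products $\langle p,q\rangle_\pm=\int pq\,e^{\mp2\sigma^2\rho^4}dx$, whose weights are uniformly comparable to $1$.

The operator $\cL_+$ is $D\mathcal E(\rho)$. For a single front, $D\mathcal E(R)$ has the positive zero mode $-R'$ and negative essential spectrum, so the rest of its spectrum lies below $-c$. Localize the quadratic form of $\cL_+$ to the two fronts and the plateau, with cutoffs varying on the scale $L$. The error is $O(L^{-2})$, so at most two eigenvalues lie above $-c$, for a smaller $c$. Since $\cL_+\theta$ and $\cL_+\rho'$ are exponentially small, there are exactly two. They are exponentially small, and one is even and one is odd.

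By (\ref{polar}), $\cL_-(\rho\psi)=\rho m^{-1}(m\psi')'+\mathcal E(\rho)\psi$. We have $\int_x^\infty m\cdot\int_0^xm^{-1}\le CL^2$ for all $x>0$. The weighted Hardy inequality~\cite{Muck} then gives $\int m\psi^2\le CL^2\int m\psi'^2$ whenever $\int m\psi=0$. So $\cL_-$ has one exponentially small eigenvalue, with eigenfunction exponentially close to $\rho$. The rest of its spectrum lies below $-c\ell^{-2}$.

\emph{Step 2. A branch of pulses.} We seek an even solution $w=\rho+p+iq$ with $\langle p,\theta\rangle_+=\langle q,\rho\rangle_-=0$. The unknowns are $(p,q,h,\Omega)$, and the linear part of the equation is
\[
\big(\cL_+p+h(1-\rho^2)\rho,\ \ \cL_-q-\Omega\rho\big).
\]
Since $\langle(1-\rho^2)\rho,\theta\rangle_+\ge c$, Step 1 shows that this map, with the two constraints, has an inverse of norm at most $\ell^C$ into $H^2\times H^2\times\mathbb R^2$. The residual of $\rho$ is $\tO(\eta)$. The other terms are polynomial maps into $L^2$ with norms at most $\ell^C$. The contraction principle gives a solution $(p,q,h,\Omega)=\tO(\eta)$, smooth in $L$. Differentiating the equation and the constraints in $L$, and using that $\cL_+\theta$ is exponentially small, we get
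\begin{equation}
w=\rho+\tO(\eta),\qquad \partial_Lw=\theta+\tO(\eta)\qquad\text{in }H^2 .
\label{branch}
\end{equation}

\emph{Step 3. The gain $h(L)$ increases somewhere.} Put $\Omega_1=\int m\rho^2/\int m$, and define an even function $\psi$ by
\[
\psi'(x)=-\frac1{m(x)}\int_x^\infty m(\Omega_1-\rho^2)\,dx',\qquad \int m\psi=0 .
\]
By (\ref{polar}), the choice $w=\rho e^{i\eta\psi}$, $h=0$, $\Omega=\eta\Omega_1$ has the residual $-\eta^2\rho\psi'^2+\tO(\eta^3)$. It satisfies the constraints up to $\tO(\eta^2)$. So it differs from the exact solution by $\tO(\eta^2)$. Expand $\mathcal G=0$ about it and pair the real part with $\theta$. This gives
\begin{equation}
h\,\langle(1-\rho^2)\rho,\theta\rangle_+=\eta^2\langle\rho\psi'^2,\theta\rangle_++\tO(\eta^3).
\label{solv}
\end{equation}

Let $m_R=R^2e^{2\sigma^2R^4}$, and define
\[
Q_0(y)=\frac1{m_R(y)}\int_y^\infty m_R(1-R^2),\qquad
Q_1(y)=\frac1{m_R(y)}\int_y^\infty m_R .
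\]
Both functions are positive and $O(1+|y|)$. For $x=L+y\ge0$,
\[
-\psi'=Q_0-(1-\Omega_1)Q_1+O(e^{-cL}),\qquad 1-\Omega_1=k_1/L+O(L^{-2}),
\]
where $k_1=e^{-2\sigma^2}\int m_R(1-R^2)>0$. The measure $d\varpi=-RR'e^{-2\sigma^2R^4}dy$ is positive and has exponential tails. Equation~(\ref{solv}) becomes
\[
h(L)=\eta^2\Big(c_0-\frac{c_1}L+O(\ell^{-2})\Big),\qquad
c_1=\frac{2k_1\int Q_0Q_1\,d\varpi}{\int(1-R^2)\,d\varpi}>0 ,
\]
with $c_0$ independent of $L$. Thus $h(2\ell)>h(\ell)$ for large $\ell$. We fix $L\in(\ell,2\ell)$ with $h'(L)>0$.

\emph{Step 4. Stability.} The linearization $\cL$ at $w$ differs from $\cL_0$ by $\tO(\eta)$ as a map from $H^2$ to $L^2$. By Step 1 and a Neumann series, it has three eigenvalues near zero, counted with multiplicity, and its other spectrum lies in $\re\lambda\le-c\ell^{-2}$. Two of the three are the zeros belonging to $w'$ and $iw$. Call the third $\lambda$; it belongs to the even subspace.

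Let $\Pi_e$ be the projection onto the two-dimensional even spectral subspace. It is within $\tO(\eta)$ of the orthogonal projection onto the span of $\theta$ and $i\rho$. Define a functional $\pi$ by $\Pi_ez\in\pi(z)\Pi_e\theta+\mathbb Riw$. Then
\[
\pi(iw)=0,\qquad \pi(\cL z)=\lambda\pi(z),\qquad
\pi(z)=\frac{\langle\re z,\theta\rangle_+}{\langle\theta,\theta\rangle_+}+\tO(\eta)\|z\|_{L^2}.
\]
Differentiating $\mathcal G=0$ along the branch gives $\cL\partial_Lw=-h'(1-|w|^2)w+i\Omega'w$. Hence
\[
\lambda\,\pi(\partial_Lw)=-h'(L)\,\pi\big((1-|w|^2)w\big).
\]
Both values of $\pi$ are positive by (\ref{branch}), so $\lambda<0$. The pulse is spectrally stable, and its peak intensity tends to $1$ as $\ell\to\infty$.
\end{proof}

\section{Conclusion}

We have proved that the complex cubic-quintic GL equation with strong nonlinearity management has exact, asymptotically stable dissipative solitons. Their stability in the rapid limit is governed by two conditions: stability in the averaged equation, and the inequality $\beta>\beta_c(P)$. The second condition is sharp. It cannot be read off from the averaged equation or its variational reductions, because two profiles with the same averaged equation can lie on opposite sides of it. For sinusoidal modulation and weak filtering it reads $Pf/\omega<2\beta$ to leading order, and multi-tone modulation removes this restriction.

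The theorems concern sufficiently small $\epsilon$ and give no numerical bound on it. The borderline case $\beta=\beta_c$ is not covered. We also do not prove the suppression of explosions that was observed at $\omega=10$ in Ref.~\cite{ATA}. Theorem~\ref{th:unstable} does show that such oscillating solitons cannot converge to a limiting profile and remain stable as $\omega\to\infty$ at fixed $f/\omega$, unless $\beta\ge\beta_c(P)$.

\begin{thebibliography}{99}
\bibitem{DissSol} N. Akhmediev, A. Ankiewicz (Eds.), Dissipative Solitons, Springer, Berlin, 2005.
\bibitem{AST} N. Akhmediev, J.M. Soto-Crespo, G. Town, Phys. Rev. E 63 (2001) 056602.
\bibitem{Ilday} F.\"O. Ilday, F.W. Wise, J. Opt. Soc. Am. B 19 (2002) 470.
\bibitem{PKFZ} D.E. Pelinovsky, P.G. Kevrekidis, D.J. Frantzeskakis, V. Zharnitsky, Phys. Rev. E 70 (2004) 047604.
\bibitem{ZP} V. Zharnitsky, D. Pelinovsky, Chaos 15 (2005) 037105.
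\bibitem{Beheshti} S. Beheshti, K.J.H. Law, P.G. Kevrekidis, M.A. Porter, Averaging of nonlinearity management with dissipation, arXiv:0803.3022.
\bibitem{ATA} F.Kh. Abdullaev, S.Sh. Tadjimuratov, A.A. Abdumalikov, Nonlinearity managed dissipative solitons, arXiv:2012.11506.
\bibitem{Lev} V.B. Levenshtam, Russian Acad. Sci. Izv. Math. 41 (1993) 95.
\bibitem{ADBS} F.Kh. Abdullaev, S.A. Darmanyan, S. Bischoff, M.P. S{\o}rensen, J. Opt. Soc. Am. B 14 (1997) 27.
\bibitem{SLV} K. Staliunas, S. Longhi, G.J. de Valc\'arcel, Phys. Rev. Lett. 89 (2002) 210406.
\bibitem{Centurion} M. Centurion, M.A. Porter, Y. Pu, P.G. Kevrekidis, D.J. Frantzeskakis, D. Psaltis, Phys. Rev. A 75 (2007) 063804.
\bibitem{Amann} H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in: Function Spaces, Differential Operators and Nonlinear Analysis, Teubner, Stuttgart, 1993, p.~9.
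\bibitem{Sjostrand} J. Sj\"ostrand, A trace formula and review of some estimates for resonances, in: Microlocal Analysis and Spectral Theory, Kluwer, Dordrecht, 1997, p.~377.
\bibitem{GK} I.C. Gohberg, M.G. Krein, Introduction to the Theory of Linear Nonselfadjoint Operators, AMS, Providence, 1969, Ch.~IV.
\bibitem{KS} T. Kapitula, B. Sandstede, Physica D 124 (1998) 58.
\bibitem{Weinstein} M.I. Weinstein, SIAM J. Math. Anal. 16 (1985) 472.
\bibitem{Kaup} D.J. Kaup, Phys. Rev. A 42 (1990) 5689.
\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, SIAM J. Math. Anal. 39 (2007) 1070.
\bibitem{TF} O. Thual, S. Fauve, J. Phys. France 49 (1988) 1829.
\bibitem{MN} B.A. Malomed, A.A. Nepomnyashchy, Phys. Rev. A 42 (1990) 6009.
\bibitem{HJP} V. Hakim, P. Jakobsen, Y. Pomeau, Europhys. Lett. 11 (1990) 19.
\bibitem{Muck} B. Muckenhoupt, Studia Math. 44 (1972) 31.
\end{thebibliography}

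\end{document}
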